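\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\SS{{\mathbb S}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cW{{\mathcal W}}
\def\Gr{{\operatorname{Gr}}}
\def\Sym{{\operatorname{Sym}}}
\def\rk{{\operatorname{rk}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fano hosts for zero loci and Pfaffian varieties]{Fano hosts for zero loci on Grassmannians and for Pfaffian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondal asked whether the derived category of every smooth projective variety embeds into that of a smooth Fano variety. We give a positive answer for the zero locus of a general section of any globally generated, completely reducible homogeneous bundle on a product of Grassmannians, and more generally for zero loci on towers of Grassmann bundles. There is no condition on the degree of the bundle. This covers general Debarre--Voisin fourfolds, Fano schemes of linear spaces on general complete intersections, and determinantal and Pfaffian varieties of arbitrarily large degree. We do not settle the question for arbitrary varieties.
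\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

The derived category of a Fano variety always has nontrivial semiorthogonal decompositions, and their components are often derived categories of varieties that are far from Fano. The first example is due to Bondal and Orlov \cite{BO}, who found the derived category of a hyperelliptic curve inside that of an intersection of two quadrics.

\smallskip

In 2011 Bondal asked whether every smooth projective variety arises in this way. Following Bernardara, Bolognesi and Faenzi \cite{BBF}, a smooth projective variety $X$ is called a \emph{Fano visitor} if there is a fully faithful functor
\begin{align*}
D^b(X)\hookrightarrow D^b(Y)
\end{align*}
for some smooth Fano variety $Y$, which is then called a \emph{Fano host} of $X$.

\smallskip

Kiem, Kim, Lee and Lee \cite{KKLL} proved that smooth complete intersections in projective space are Fano visitors. Other known cases include curves \cite{Narasimhan,FK}, their symmetric powers and Jacobians \cite{LM}, general Enriques surfaces \cite{Kuznetsov}, varieties of lines on cubic hypersurfaces \cite{BFR}, and K3 surfaces of Picard rank one and genus $g\not\equiv 3\pmod 4$ \cite{Aravena}.

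\smallskip

After complete intersections, the next natural class consists of zero loci of vector bundles and degeneracy loci. The standard tool here is the Cayley trick. If $X\subseteq P$ is cut out transversely by a section of a bundle $\cE$ of rank $e\geq 2$, then $D^b(X)$ embeds into the derived category of a hypersurface in $\PP(\cE)$. The anticanonical class of this hypersurface is the restriction of
\begin{align}\label{eq-cayley}
(e-1)\xi-K_P-c_1(\cE),
\end{align}
where $\xi$ is the tautological class. Kiem and Lee \cite{KL} used this to treat zero loci under positivity assumptions, and Tufo \cite[Proposition 2.4]{Tufo} recently treated certain degeneracy loci. However, \eqref{eq-cayley} fails to be ample as soon as there is a curve on which $\cE$ has a trivial quotient and $K_P+c_1(\cE)$ has nonnegative degree. This already happens for symmetric and exterior powers of the tautological bundle on a Grassmannian. In this paper we construct Fano hosts with no restriction on $c_1(\cE)$.

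\subsection{Zero loci on towers of Grassmann bundles}

Our ambient varieties are obtained by repeatedly taking the Grassmann bundle of a polynomial functor of the tautological quotient bundles $Q_1,Q_2,\ldots$ constructed so far. We write $P(k)$ for such a tower, where $k=(k_1,\ldots,k_r)$ lists the ranks of the $Q_i$. A tensor $s$ defines a section of a polynomial functor $E(Q_1,\ldots,Q_r)$ on $P(k)$, and also on each tower $P(l)$ with smaller ranks. We call $s$ \emph{nondegenerate} if all of these sections are transverse to zero. A general tensor is nondegenerate. Precise definitions are given in section \ref{sec-background}.

\begin{theorem}[= Theorem \ref{thm-main}, for towers over a point]
Every connected component of the zero locus of a nondegenerate tensor on a tower of Grassmann bundles is a Fano visitor.
\end{theorem}

The host is explicit, and is again a zero locus on a tower. The most familiar special case is the following.

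\begin{theorem}[= Theorem \ref{thm-homogeneous}]
Let $\cE$ be a globally generated, completely reducible homogeneous vector bundle on a product of Grassmannians. Then every connected component of the zero locus of a general section of $\cE$ is a Fano visitor.
\end{theorem}

For instance, a general Debarre--Voisin hyperk\"ahler fourfold \cite{DV} has a Fano host of dimension $16$.

\subsection{Determinantal and Pfaffian varieties}

Degeneracy loci are images of zero loci on Grassmann bundles, so the main theorem applies to them as well; see Theorem \ref{thm-degeneracy}. For Pfaffian varieties of codimension three, smoothness alone implies nondegeneracy, and no generality assumption is needed.

\begin{theorem}[= Theorem \ref{thm-pfaffian}]
Let $M$ be a skew-symmetric matrix of size $2t+1$ whose $(i,j)$ entry, for $i\neq j$, is a form on $\PP^n$ of degree $a_i+a_j+d>0$, where $a_i,d\geq 0$ are integers. If the subscheme defined by the Pfaffians of size $2t$ of $M$ is smooth and connected of codimension three, then it is a Fano visitor.
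\end{theorem}

\subsection{The construction}

At each step of the tower we add $m$ new summands. For large $m$ this makes the anticanonical class of the zero locus positive along the tower. One could recover $X$ by imposing equations that remove the new summands, but these equations would use up the positivity just gained. Instead we twist the new summands by $\cO(1)$ on an auxiliary projective space $\PP^N$, and impose no further equations. The enlarged zero locus $Y$ then contains $X\times\PP^N$, with a normal bundle that is a sum of copies of $\cO(-1)$ along $\PP^N$. If $N$ is at least the codimension of this subvariety, then $Y$ is Fano and $D^b(X)$ embeds into $D^b(Y)$. It remains to show that $Y$ can be chosen smooth, and this is where nondegeneracy is used.

\begin{remark}
The idea of enlarging the ambient space to gain positivity comes from \cite{KKLL,KL}. The embedding is the one attached to a standard flip by Bondal and Orlov \cite{BO}. Flips were used to produce Fano hosts in \cite{BFR,LM,Aravena}, where they occur on moduli spaces specific to the variety in question.
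\end{remark}

\subsection{Organization of the paper}

Section \ref{sec-background} introduces towers of Grassmann bundles and nondegenerate tensors. Section \ref{sec-tower} constructs the enlarged tower and covers it by pieces that fiber over the smaller towers $P(l)$. In section \ref{sec-host} we define the host and show that it is smooth and Fano. The main theorem is proved in section \ref{sec-comparison}, and section \ref{sec-applications} contains the applications. Two lemmas of linear algebra are deferred to Appendices \ref{appendix-functors} and \ref{appendix-skew}.

\section{Background on Fano visitors and towers of Grassmann bundles}\label{sec-background}

We work over $\CC$. For a vector bundle $\cW$ we denote by $\Gr(\cW,k)$ the Grassmann bundle of rank $k$ \emph{quotients} of $\cW$. It is empty if $k>\rk\,\cW$. Pullbacks are usually omitted from the notation.

\subsection{Fano visitors}

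We use the following criterion of Bondal and Orlov \cite{BO}; see also \cite[Proposition 7.1]{Huybrechts}.

\begin{proposition}\label{prop-BO}
Let $\Phi:D^b(X)\to D^b(Y)$ be a Fourier--Mukai functor between smooth connected projective varieties. Suppose that for all closed points $x,x'\in X$ we have $\operatorname{Hom}(\Phi\cO_x,\Phi\cO_x)=\CC$, and $\operatorname{Ext}^i(\Phi\cO_x,\Phi\cO_{x'})=0$ unless $x=x'$ and $0\leq i\leq\dim X$. Then $\Phi$ is fully faithful.
\end{proposition}

\begin{remark}\label{rem-pullback}
If $\pi:Z\to X$ is a morphism of smooth projective varieties with $R\pi_*\cO_Z=\cO_X$, then $L\pi^*$ is fully faithful by the projection formula. Hence $X$ is a Fano visitor whenever $Z$ is. This applies to any bundle of Lagrangian Grassmannians.
\end{remark}

\subsection{Transverse sections}

A section of a vector bundle on a smooth variety is \emph{transverse} if its derivative is surjective at each of its zeros. Its zero scheme is then empty, or smooth of codimension equal to the rank. The section of a bundle of rank zero is transverse. If the pullback of a section along a morphism of smooth varieties is transverse, then the section is transverse at every point of the image.

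\begin{lemma}\label{lem-bertini}
Let $A$ be a finite-dimensional affine space of sections of a vector bundle on a smooth variety $T$. If the universal section on $T\times A$ is transverse, then so is a general member of $A$.
\end{lemma}
\begin{proof}
The zero scheme $\mathcal Z\subseteq T\times A$ is smooth. By generic smoothness, $\mathcal Z\to A$ is a submersion at every point over a general $a\in A$. At such a point the kernel of the derivative of the universal section maps onto the tangent space of $A$. Therefore the derivative remains surjective when restricted to the tangent space of $T$.
\end{proof}

\subsection{Towers of Grassmann bundles}

A \emph{polynomial functor} in $r$ variables is a finite direct sum of functors
\begin{align*}
(U_1,\ldots,U_r)\mapsto \SS_{\lambda_1}U_1\otimes\cdots\otimes\SS_{\lambda_r}U_r,
\end{align*}
where the $\lambda_i$ are partitions, possibly empty, and $\SS_\lambda$ is the Schur functor. Polynomial functors preserve surjections, apply to vector bundles, and are closed under tensor product and composition. The first Chern class of $F(Q_1,\ldots,Q_r)$ is a linear combination of the $c_1(Q_i)$, with coefficients that depend only on $F$ and the ranks.

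\begin{definition}\label{def-tower}
Let $B$ be a smooth connected projective variety, let $\cW_1$ be a vector bundle on $B$, and let $V_1\otimes\cO_B\to\cW_1$ be a surjection with $V_1$ a finite-dimensional vector space. For $2\leq i\leq r$ let $W_i$ be a polynomial functor in $i-1$ variables. Given nonnegative integers $l=(l_1,\ldots,l_r)$, set $P_0(l)=B$ and
\begin{align*}
P_i(l)=\Gr(\cW_i,l_i)\longrightarrow P_{i-1}(l).
\end{align*}
Here $\cW_i=W_i(Q_1,\ldots,Q_{i-1})$ for $i\geq 2$, and $Q_i$ is the tautological quotient of $\cW_i$. We call $P(l)=P_r(l)$ a \emph{tower} over $B$. When $B$ is a point we take $\cW_1=V_1$.
\end{definition}

Products of Grassmannians are towers over a point, with all $W_i$ constant. When all $W_i$ have degree at most one we obtain the quiver flag varieties of \cite{Craw}.

\smallskip

Define vector spaces $V_i=W_i(V_1,\ldots,V_{i-1})$ for $i\geq 2$. They do not depend on $l$, and by induction there are natural surjections $V_i\otimes\cO\to\cW_i\to Q_i$ on $P(l)$. Let $E$ be a polynomial functor in $r$ variables. We abbreviate $E(V_1,\ldots,V_r)$ to $E(V)$, and similarly for other tuples. A tensor $s\in E(V)$ defines a section $s_l$ of $E(Q)$ on $P(l)$ for every $l$.

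\begin{definition}\label{def-nondegenerate}
Let $k=(k_1,\ldots,k_r)$ be positive integers. A tensor $s\in E(V)$ is \emph{nondegenerate} for $k$ if $s_l$ is transverse on $P(l)$ for all $l\leq k$, that is, whenever $0\leq l_i\leq k_i$ for all $i$. We denote by $X_s\subseteq P(k)$ the zero scheme of $s_k$.
\end{definition}

\begin{proposition}\label{prop-general}
The nondegenerate tensors form a dense open subset of $E(V)$. If $B$ is a point, then $E(V)\to H^0(P(k),E(Q))$ is surjective. In that case a general section of $E(Q)$ comes from a nondegenerate tensor.
\end{proposition}
\begin{proof}
There are finitely many $l\leq k$. For each of them $P(l)$ is projective, so transversality is an open condition. Since $E(V)$ generates $E(Q)$, it holds for a general tensor by Lemma \ref{lem-bertini}.

We prove the surjectivity by induction on $r$. It suffices to consider a nonzero summand $F(Q_1,\ldots,Q_{r-1})\otimes\SS_\lambda Q_r$. By the Borel--Weil theorem \cite[Chapter 4]{Weyman}, its direct image on $P_{r-1}(k)$ is $F(Q_1,\ldots,Q_{r-1})\otimes\SS_\lambda\cW_r$. This is a polynomial functor of $Q_1,\ldots,Q_{r-1}$, and the value of that functor on $V_1,\ldots,V_{r-1}$ is $F(V_1,\ldots,V_{r-1})\otimes\SS_\lambda V_r$.
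\end{proof}

\section{The enlarged tower}\label{sec-tower}

In this section and the next two, we fix a nonempty tower $P(k)$ with all $k_i\geq 1$, and write $|k|=k_1+\cdots+k_r$. Let $m$ and $N$ be positive integers, to be chosen later. We put $H=\cO_{\PP^N}(1)$ and $U=H^0(\PP^N,H)^{\oplus m}$.

\begin{definition}\label{def-enlarged}
The \emph{enlarged tower} $\widetilde P=\widetilde P_r$ is defined by $\widetilde P_0=B\times\PP^N$ and $\widetilde P_i=\Gr(\widetilde\cW_i,k_i)$, with tautological quotients $\widetilde Q_i$, where
\begin{align*}
\widetilde\cW_1=\cW_1\oplus H^{\oplus m},\qquad
\widetilde\cW_i=W_i(\widetilde Q_1,\ldots,\widetilde Q_{i-1})\oplus H^{\oplus m}\quad (i\geq 2).
\end{align*}
\end{definition}

Since $\widetilde Q_i$ and $Q_i$ have the same rank, we have
\begin{align}\label{eq-dimension}
\dim\widetilde P=\dim P(k)+N+m|k|.
\end{align}
Set $\widetilde V_1=V_1\oplus U$ and $\widetilde V_i=W_i(\widetilde V_1,\ldots,\widetilde V_{i-1})\oplus U$ for $i\geq 2$. As before there are surjections $\widetilde V_i\otimes\cO\to\widetilde\cW_i\to\widetilde Q_i$. We also have surjections
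\begin{align*}
\rho_i:\widetilde V_i\to V_i,\qquad \rho_1=(\mathrm{id},0),\qquad \rho_i=\big(W_i(\rho_1,\ldots,\rho_{i-1}),0\big).
\end{align*}

At a point of $\widetilde P$, divide each $\widetilde Q_i$ by the image of $\ker\rho_i$. The result is a point of some smaller tower $P(l)$. The next proposition carries this out in families.

\begin{proposition}\label{prop-strata}
For each $l\leq k$ there is a smooth variety $\Sigma(l)$, possibly empty, with morphisms
\begin{align*}
\widetilde P\xleftarrow{\ \iota\ }\Sigma(l)\xrightarrow{\ \gamma\ }P(l)
\end{align*}
and surjections $\tau_i:\iota^*\widetilde Q_i\to\gamma^*Q_i$, with the following properties.
\begin{enumerate}
\item The morphism $\gamma$ is smooth.
\item The images of the $\Sigma(l)$ cover $\widetilde P$.
\item For each $i$ the square
\begin{align*}
\begin{CD}
\widetilde V_i\otimes\cO @>>> \iota^*\widetilde Q_i\\
@V{\rho_i}VV @VV{\tau_i}V\\
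V_i\otimes\cO @>>> \gamma^*Q_i
\end{CD}
\end{align*}
commutes, and $\ker\rho_i$ generates $\ker\tau_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct $\widetilde P_i\leftarrow\Sigma_i\to P_i(l)$ with these properties by induction on $i$. The variety $\Sigma_i$ will depend only on $l_1,\ldots,l_i$. We start with $\Sigma_0=B\times\PP^N$ and its projection to $B$.

\smallskip

Suppose that $\Sigma_{i-1}$ has been constructed. On it there is a surjection $\widetilde\cW_i\to\cW_i$ which is zero on $H^{\oplus m}$. On the other summand it is the identity if $i=1$, and $W_i(\tau_1,\ldots,\tau_{i-1})$ if $i\geq 2$. It is compatible with $\rho_i$ by functoriality. Let $\cM$ be its kernel. Then $\ker\rho_i$ generates $\cM$. Indeed, $U$ generates $H^{\oplus m}$, and for the other summand we apply Lemma \ref{lem-pushout} fiberwise, using property (3) for the indices less than $i$.

\smallskip

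Let $\Sigma'=\Sigma_{i-1}\times_{P_{i-1}(l)}P_i(l)$, which is smooth over $P_i(l)$. On $\Sigma'$ let $\cM'\supseteq\cM$ be the kernel of $\widetilde\cW_i\to\cW_i\to Q_i$. We define
\begin{align*}
\Sigma_i\subseteq\Gr(\cM',k_i-l_i)
\end{align*}
to be the open subset where $\cM$ maps onto the tautological quotient $\cM'/\mathcal R$. It is smooth over $\Sigma'$, which gives (1). The quotient $\widetilde\cW_i/\mathcal R$ has rank $k_i$, so it defines a morphism $\Sigma_i\to\widetilde P_i$. Let $\tau_i$ be the projection $\widetilde\cW_i/\mathcal R\to\widetilde\cW_i/\cM'=Q_i$. Its kernel $\cM'/\mathcal R$ is the image of $\cM$, which gives (3).

\smallskip

To prove (2), take a point of $\widetilde P_i$. By induction its image in $\widetilde P_{i-1}$ comes from a point $\sigma$ of some $\Sigma_{i-1}$. The given point is then a subspace $R$ of codimension $k_i$ in the fiber of $\widetilde\cW_i$ at $\sigma$. The subspace $R+\cM_\sigma$ has some codimension $l_i\leq k_i$, and it defines a rank $l_i$ quotient of the fiber of $\cW_i$. This is a point of $\Sigma'$ at which the fiber of $\cM'$ is $R+\cM_\sigma$. Hence $R$ is a point of $\Sigma_i$, and it maps to the given point.
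\end{proof}

\section{Construction of the host}\label{sec-host}

We now fix a polynomial functor $E$ and a nondegenerate tensor $s\in E(V)$. The map $E(\rho):E(\widetilde V)\to E(V)$ is surjective. Let $A$ be the affine space of lifts of $s$. Each $\widetilde s\in A$ defines a section of $E(\widetilde Q)$ on $\widetilde P$, and we denote its zero scheme by $Y_{\widetilde s}$.

\smallskip

The differences of elements of $A$ need not generate $E(\widetilde Q)$, so the usual Bertini argument does not apply directly. Nondegeneracy supplies the missing directions.

\begin{proposition}\label{prop-smooth}
A general $\widetilde s\in A$ defines a transverse section of $E(\widetilde Q)$. In particular $Y_{\widetilde s}$ is smooth.
\end{proposition}
\begin{proof}
Fix $l\leq k$. On $\Sigma(l)$ we have an exact sequence of vector bundles
\begin{align*}
0\longrightarrow\mathcal K\longrightarrow\iota^*E(\widetilde Q)\xrightarrow{E(\tau)}\gamma^*E(Q)\longrightarrow 0.
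\end{align*}
Consider the derivative of the universal section at one of its zeros on $\Sigma(l)\times A$. By Proposition \ref{prop-strata}(3) and Lemma \ref{lem-pushout}, the space $\ker E(\rho)$ generates $\mathcal K$. Therefore the derivative along $A$ has the fiber of $\mathcal K$ as its image.

The image of the universal section in $\gamma^*E(Q)$ is $\gamma^*s_l$. This section is transverse, because $s_l$ is transverse and $\gamma$ is smooth. Therefore the derivative along $\Sigma(l)$ is surjective modulo $\mathcal K$, and the universal section is transverse.

By Lemma \ref{lem-bertini}, a general $\widetilde s\in A$ pulls back to a transverse section on each of the finitely many $\Sigma(l)$. Their images cover $\widetilde P$, so the section is transverse on $\widetilde P$.
\end{proof}

Next we compute the anticanonical class. Put $h=c_1(H)$, $q_i=c_1(\widetilde Q_i)$ and $w_i=\rk\,\widetilde\cW_i-m$. Write
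\begin{align*}
c_1\big(W_j(\widetilde Q_1,\ldots,\widetilde Q_{j-1})\big)=\sum_{i<j}w_{ji}q_i,\qquad c_1\big(E(\widetilde Q)\big)=\sum_i e_iq_i.
\end{align*}
The integers $w_i$, $w_{ji}$ and $e_i$ are independent of $m$ and $N$.

\begin{proposition}\label{prop-fano}
Suppose that $-K_B-k_1c_1(\cW_1)$ is ample on $B$, and that
\begin{align}\label{eq-choice}
m>e_i-w_i+\sum_{j>i}k_jw_{ji}\ \text{ for all }i,\qquad N=m|k|.
\end{align}
Then $Y=Y_{\widetilde s}$ has ample anticanonical class for a general $\widetilde s\in A$.
\end{proposition}
\begin{proof}
The relative tangent bundle of $\widetilde P_i\to\widetilde P_{i-1}$ has first Chern class $(w_i+m)q_i-k_ic_1(\widetilde\cW_i)$. By adjunction, $-K_Y$ is the restriction of
\begin{multline}\label{eq-anticanonical}
\big(-K_B-k_1c_1(\cW_1)\big)+\big(N+1-m|k|\big)h\\
+\sum_{i=1}^r\Big(m+w_i-e_i-\sum_{j>i}k_jw_{ji}\Big)q_i.
\end{multline}
The surjections $\widetilde V_i\otimes\cO\to\widetilde Q_i$ define a morphism
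\begin{align*}
\widetilde P\longrightarrow B\times\PP^N\times\prod_i\Gr(\widetilde V_i,k_i).
\end{align*}
Since $\widetilde V_i$ generates $\widetilde\cW_i$, a quotient of $\widetilde\cW_i$ is determined by the induced quotient of $\widetilde V_i$. So this morphism is injective, and hence finite. By the hypotheses, \eqref{eq-anticanonical} is the pullback of an ample class on the product.
\end{proof}

\section{Comparison of derived categories}\label{sec-comparison}

We can now prove the main theorem. The hypothesis on $B$ is automatic when $B$ is a point.

\begin{theorem}\label{thm-main}
Let $P(k)$ be a tower over $B$ such that $-K_B-k_1c_1(\cW_1)$ is ample. Let $s\in E(V)$ be nondegenerate, and let $X$ be a connected component of $X_s$. Then $X$ is a Fano visitor. For any $m\geq 1$ satisfying the inequalities in \eqref{eq-choice}, it has a Fano host of dimension $\dim X+2m|k|$.
\end{theorem}

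We take $m$ and $N$ as in \eqref{eq-choice}, and a general $\widetilde s\in A$. The proof consists of locating $X\times\PP^N$ inside $Y_{\widetilde s}$ and computing its normal bundle.

\begin{lemma}\label{lem-normal}
The variety $Y_{\widetilde s}$ contains $X_s\times\PP^N$ as a closed subvariety of codimension $N$, with normal bundle $\big(\bigoplus_iQ_i^{\oplus m}\big)\boxtimes\cO_{\PP^N}(-1)$.
\end{lemma}
\begin{proof}
The maps $H^{\oplus m}\to\widetilde\cW_i\to\widetilde Q_i$ form a section $c$ of the bundle
\begin{align*}
\mathcal N=\bigoplus_i\big(\widetilde Q_i\otimes H^{-1}\big)^{\oplus m},
\end{align*}
which has rank $m|k|=N$. A quotient of $\widetilde\cW_i$ that kills $H^{\oplus m}$ is the same as a quotient of the other summand. Hence the zero scheme of $c$ in $\widetilde P$ is $P(k)\times\PP^N$.

On this subscheme $\widetilde Q_i=Q_i$, and by induction on $i$ the map $\widetilde V_i\otimes\cO\to Q_i$ is the composite of $\rho_i$ with $V_i\otimes\cO\to Q_i$. So the section defined by $\widetilde s$ restricts to $s_k$. It follows that the zero scheme of $c$ on $Y_{\widetilde s}$ is $X_s\times\PP^N$. It is smooth, and by \eqref{eq-dimension} its codimension in $Y_{\widetilde s}$ is the rank of $\mathcal N$. Its normal bundle is therefore the restriction of $\mathcal N$.
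\end{proof}

The next lemma is the standard computation for flips \cite{BO,BFR}.

\begin{lemma}\label{lem-embedding}
Let $X$ and $Y$ be smooth connected projective varieties. Let $j:X\times\PP^N\to Y$ be a closed embedding whose normal bundle restricts to $\cO(-1)^{\oplus b}$ on each fiber of $p:X\times\PP^N\to X$, with $b\leq N$. Then $j_*p^*:D^b(X)\to D^b(Y)$ is fully faithful.
\end{lemma}
\begin{proof}
The functor sends $\cO_x$ to the structure sheaf of $F_x=\{x\}\times\PP^N$. For distinct points these sheaves have disjoint supports. The normal bundle of $F_x$ in $Y$ is an extension of $\cO(-1)^{\oplus b}$ by $T_xX\otimes\cO$, and it splits because $H^1(\PP^N,\cO(1))=0$.

The sheaves $\cO(-1),\ldots,\cO(-b)$ have no cohomology on $\PP^N$. Hence in the spectral sequence
\begin{align*}
H^u(F_x,\wedge^vN_{F_x/Y})\Longrightarrow\operatorname{Ext}^{u+v}_Y(\cO_{F_x},\cO_{F_x})
\end{align*}
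the terms with $u>0$ vanish, and the term with $u=0$ is $\wedge^vT_xX$. Thus $\operatorname{Ext}^v_Y(\cO_{F_x},\cO_{F_x})\cong\wedge^vT_xX$, and Proposition \ref{prop-BO} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $Y$ be the connected component of $Y_{\widetilde s}$ that contains $X\times\PP^N$. It is a smooth Fano variety by Propositions \ref{prop-smooth} and \ref{prop-fano}. By Lemma \ref{lem-normal} it has dimension $\dim X+2N$, and Lemma \ref{lem-embedding} applies with $b=N$.
\end{proof}

\begin{example}
(1) Let $X\subseteq\PP^2$ be a smooth cubic curve. Here $r=k_1=1$ and $w_1=e_1=3$, so we may take $m=N=1$. Then $\widetilde P$ is the blow-up of $\PP^4$ along a plane, and $Y$ is the blow-up of a cubic threefold along $X$.

(2) A Debarre--Voisin fourfold \cite{DV} is the zero locus of a section of $\wedge^3Q$ on $\Gr(\CC^{10},6)$. Here $w_1=10$ and $e_1=\binom52=10$, so we may take $m=1$ and $N=6$. A general Debarre--Voisin fourfold therefore has a Fano host of dimension $16$. It is cut out by a section of $\wedge^3\widetilde Q$ on $\Gr(\cO^{\oplus 10}\oplus\cO(1),6)$ over $\PP^6$, and its anticanonical class is $h+q_1$.

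(3) Let $T\subseteq\PP^n$ be a complete intersection of degrees $d_1,\ldots,d_c$, and take $E=\bigoplus_a\Sym^{d_a}$ on $\Gr(\CC^{n+1},k+1)$. The zero locus is the Fano scheme $F_k(T)$ of $k$-planes on $T$. Nondegeneracy says that each of $T=F_0(T),F_1(T),\ldots,F_k(T)$ is empty or smooth of the expected dimension. Whenever this holds, the components of $F_k(T)$ are Fano visitors. In particular this is the case for general $T$.
\end{example}

\section{Applications to homogeneous bundles and degeneracy loci}\label{sec-applications}

In this section all towers are over a point.

\subsection{Homogeneous bundles}

\begin{theorem}\label{thm-homogeneous}
Let $\cE$ be a globally generated, completely reducible homogeneous vector bundle on a product of Grassmannians $G=\prod_a\Gr(T_a,k_a)$. Then every connected component of the zero locus of a general section of $\cE$ is a Fano visitor.
\end{theorem}
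\begin{proof}
We may assume $0<k_a<\dim T_a$. Let $0\to S_a\to T_a\otimes\cO\to Q_a\to 0$ be the tautological sequences. An irreducible homogeneous bundle on the $a$-th factor has the form $\SS_\lambda Q_a\otimes\SS_\mu S_a^\vee$, where $\lambda$ and $\mu$ are nonincreasing sequences of integers. By the Borel--Weil theorem, it has a nonzero section exactly when the last entries of $\lambda$ and $\mu$ have nonnegative sum. Since $\det Q_a\cong\det S_a^\vee$, we can then take both sequences to be partitions. Thus $\cE$ is a polynomial functor $E'$ of the bundles $Q_a$ and $S_a^\vee$.

\smallskip

Consider the tower
\begin{align*}
P=\prod_a\Big(\Gr(T_a,k_a)\times\Gr(T_a^\vee,\dim T_a-k_a)\Big),
\end{align*}
with tautological quotients $Q_a$ and $Q_a'$. The identity element of $T_a\otimes T_a^\vee$ defines a section of $Q_a\otimes Q_a'$, which vanishes exactly when $(Q_a')^\vee=S_a$. Together these sections cut out $G\subseteq P$ as a scheme.

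Now apply Proposition \ref{prop-general} to the bundle $\bigoplus_a(Q_a\otimes Q_a')\oplus E'(Q,Q')$. The set of nondegenerate tensors $((g_a),s')$ is open and dense. It is also invariant under the group $\prod_a\mathrm{GL}(T_a^\vee)$ acting on the second factors only. A general $g_a\in T_a\otimes T_a^\vee$ is invertible, so this action moves it to the identity. Hence $((\mathrm{id}),s')$ is nondegenerate for $s'$ in a nonempty open set. Its zero scheme is that of the section of $\cE$ induced by $s'$.

\smallskip

Finally, every section of $\cE$ is induced by some $s'$. Indeed, for each irreducible summand the map from tensors to sections is nonzero and equivariant, and its target is an irreducible representation. The result follows from Theorem \ref{thm-main}.
\end{proof}

\subsection{Degeneracy loci}

Let $P$ be a tower. By a \emph{polynomial bundle} on $P$ we mean a polynomial functor of its tautological quotients. On $\PP^n$ these are the sums of line bundles of nonnegative degree.

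\begin{theorem}\label{thm-degeneracy}
Let $\cF$, $\cG$ and $L$ be polynomial bundles on a tower $P$, with $\rk\,\cF=f$ and $\rk\,L=1$, and let $u\geq 0$. In each of the following cases, the connected components of $D$ are Fano visitors.
\begin{enumerate}
\item The morphism $\varphi:\cF^\vee\to\cG$ is general and has rank at least $u$ everywhere, where $u<f$, and $D$ is the locus where its rank is $u$.
\item The skew form $\varphi\in H^0(\wedge^2\cF\otimes L)$ is general and has rank at least $2u$ everywhere, where $2u+2\leq f$, and $D$ is the locus where its rank is $2u$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases $\varphi$ is a general section of a globally generated bundle. It is therefore transverse to the rank strata, and $D$ is smooth.

\smallskip

(1) Add the step $\Gr(\cF,f-u)$ to the tower, with tautological quotient $Q$. We have $H^0(Q\otimes\cG)=H^0(\cF\otimes\cG)$. The section of $Q\otimes\cG$ corresponding to $\varphi$ vanishes where $Q^\vee\subseteq\ker\varphi$, so its zero locus is isomorphic to $D$. Now apply Proposition \ref{prop-general} and Theorem \ref{thm-main}.

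\smallskip

(2) Add the same step. Since $f-u\geq 2$, we have $H^0(\wedge^2Q\otimes L)=H^0(\wedge^2\cF\otimes L)$. The zero locus $Z$ of the section corresponding to $\varphi$ parametrizes isotropic subspaces of $\cF^\vee$ of dimension $f-u$. It is smooth, and its components are Fano visitors as in (1).

A skew form of rank $2v$ on a space of dimension $f$ has maximal isotropic subspaces of dimension $f-v$, and all of them contain the kernel. Hence $Z$ lies over $D$, and it is the bundle of Lagrangian Grassmannians of $\cF^\vee|_D/\ker\varphi$. We conclude by Remark \ref{rem-pullback}.
\end{proof}

\subsection{Pfaffian varieties of codimension three}

By the theorem of Buchsbaum and Eisenbud \cite{BE}, an arithmetically Gorenstein subscheme of codimension three in $\PP^n$ is defined by the submaximal Pfaffians of a skew-symmetric matrix of odd size. Under a condition on the degrees of the entries, we can treat every smooth subscheme of this kind.

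\begin{theorem}\label{thm-pfaffian}
Let $M$ be a skew-symmetric matrix of size $2t+1$ whose $(i,j)$ entry, for $i\neq j$, is a form on $\PP^n$ of degree $a_i+a_j+d>0$, where $a_i,d\geq 0$ are integers. If the subscheme $X$ defined by the Pfaffians of size $2t$ of $M$ is smooth and connected of codimension three, then it is a Fano visitor.
\end{theorem}
\begin{proof}
Take $r=2$, $k=(1,t+2)$, $V_1=H^0(\PP^n,\cO(1))$, and
\begin{align*}
W_2(U_1)=\bigoplus_{i=1}^{2t+1}\Sym^{a_i}U_1,\qquad E(U_1,U_2)=\Sym^dU_1\otimes\wedge^2U_2.
\end{align*}
Put $\cF=\bigoplus_i\cO(a_i)$. The matrix $M$ is a section of $\wedge^2\cF\otimes\cO(d)$, and it lifts to a tensor $s\in E(V)$ by Proposition \ref{prop-general} for the tower $\PP^n$. We check that $s$ is nondegenerate.

\smallskip

If $l_1=1$, then $P(l)=\Gr(\cF,l_2)$, and $s_l$ is the restriction of $M$ to $Q_2^\vee$. It is transverse by Lemma \ref{lem-skew}.

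If $l_1=0$, then $E(Q)=0$. This is clear when $d>0$. When $d=0$, at most one $a_i$ is zero, so $\cW_2$ has rank at most one and $\wedge^2Q_2=0$.

\smallskip

By Lemma \ref{lem-skew}, the form $M$ has rank $2t-2$ along $X$ and rank $2t$ elsewhere. As in the previous proof, $X_s$ is a bundle of Lagrangian Grassmannians over $X$. Theorem \ref{thm-main} and Remark \ref{rem-pullback} finish the proof.
\end{proof}

\begin{example}
Take $n=6$, $t=2$, $d=1$ and $(a_i)=(1,0,0,0,0)$. The theorem shows that every smooth threefold in this family, the Pfaffian Calabi--Yau threefolds of degree $13$ considered in \cite{Tonoli}, is a Fano visitor.
\end{example}

\subsection{Remaining cases}

Our results fall short of a full answer to Bondal's question in two ways. First, a smooth zero locus may come from a degenerate tensor, in which case Proposition \ref{prop-smooth} does not apply. Second, zero loci on towers over a point are parametrized by vector spaces, whereas many moduli spaces are not unirational. In particular, we do not obtain Fano hosts for general abelian varieties of large dimension.

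\appendix

\section{A property of polynomial functors}\label{appendix-functors}

This appendix contains the fact used in Propositions \ref{prop-strata} and \ref{prop-smooth}.

\begin{lemma}\label{lem-pushout}
For $1\leq i\leq r$ consider commutative squares of surjections of finite-dimensional vector spaces
\begin{align*}
\begin{CD}
\widetilde V_i @>{\pi_i}>> \widetilde Q_i\\
@V{\rho_i}VV @VV{\tau_i}V\\
V_i @>>> Q_i
\end{CD}
\end{align*}
with $\pi_i(\ker\rho_i)=\ker\tau_i$. Then for every polynomial functor $F$ in $r$ variables, $F(\pi)$ maps $\ker F(\rho)$ onto $\ker F(\tau)$.
\end{lemma}
\begin{proof}
Choose a basis of $\widetilde V_i$ in which $\ker\rho_i$ and $\ker\pi_i$ are both coordinate subspaces. Let $\alpha_i$ and $\beta_i$ be the coordinate projectors with these kernels. They commute, and the hypothesis gives
\begin{align*}
\ker(\alpha_i\beta_i)=\ker\rho_i+\ker\pi_i=\ker(\tau_i\pi_i).
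\end{align*}
Two linear maps with the same kernel factor through each other, so after applying $F$ they still have the same kernel. Since $F(\alpha)$ and $F(\beta)$ are commuting idempotents, we obtain
\begin{align*}
\ker F(\tau\pi)&=\ker\big(F(\alpha)F(\beta)\big)=\ker F(\alpha)+\ker F(\beta)\\
&=\ker F(\rho)+\ker F(\pi).
\end{align*}
Applying the surjection $F(\pi)$ gives the result.
\end{proof}

\section{Transversality for skew forms}\label{appendix-skew}

Here we verify the transversality needed in Theorem \ref{thm-pfaffian}.

\begin{lemma}\label{lem-skew}
Let $\cF$ be a bundle of rank $2t+1$ and $L$ a line bundle on a smooth variety $T$, and let $M\in H^0(\wedge^2\cF\otimes L)$. Suppose that the subscheme $X$ defined by the Pfaffians of size $2t$ is smooth of codimension three. Then $M$ has corank three along $X$ and corank one elsewhere. For every $l$, the induced section of $\wedge^2Q\otimes L$ on $\Gr(\cF,l)$ is transverse.
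\end{lemma}
\begin{proof}
Fix $x\in T$, trivialize $L$ near $x$, and let $K\subseteq\cF_x^\vee$ be the kernel of $M_x$. It has odd dimension, equal to one exactly when $x\notin X$. Near $x$ we can write $M$ as the orthogonal sum of a nondegenerate form and a form $M'$ of size $\dim K$ that vanishes at $x$. The ideal of $X$ is then generated by the submaximal Pfaffians of $M'$.

If $\dim K\geq 5$, these Pfaffians lie in $\mathfrak m_x^2$, which contradicts the hypothesis on $X$. So $\dim K=3$ for $x\in X$. The three entries of $M'$ then generate the ideal of $X$, and their differentials at $x$ are independent. Thus for every $x\in T$ the map
\begin{align}\label{eq-intrinsic}
dM':T_xT\longrightarrow\wedge^2K^\vee
\end{align}
is surjective, the target being zero when $x\notin X$.

\smallskip

Now let $S\subseteq\cF_x^\vee$ be an isotropic subspace of dimension $l$. The derivative of the induced section at $(x,S)$ along the fiber of $\Gr(\cF,l)$ sends $\psi\in\operatorname{Hom}(S,\cF_x^\vee/S)$ to the form
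\begin{align*}
(v,v')\mapsto M_x(\psi v,v')+M_x(v,\psi v').
\end{align*}
The image of the map $\cF_x^\vee/S\to S^\vee$ induced by $M_x$ is the annihilator $I$ of $S\cap K$. Hence the derivative along the fiber has image $I\wedge S^\vee$, and its cokernel is $\wedge^2(S\cap K)^\vee$. The induced map from $T_xT$ to this cokernel is \eqref{eq-intrinsic} followed by restriction to $S\cap K$, so it is surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aravena} A. Aravena, \emph{The Fano visitor problem for K3 surfaces}, preprint.

\bibitem{BFR} P. Belmans, L. Fu and T. Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. Lond. Math. Soc. 125 (2022).

\bibitem{BBF} M. Bernardara, M. Bolognesi and D. Faenzi, \emph{Homological projective duality for determinantal varieties}, Adv. Math. 296 (2016).

\bibitem{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

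\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).

\bibitem{Craw} A. Craw, \emph{Quiver flag varieties and multigraded linear series}, Duke Math. J. 156 (2011).

\bibitem{DV} O. Debarre and C. Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. 649 (2010).

\bibitem{FK} A. Fonarev and A. Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. Lond. Math. Soc. 97 (2018).

\bibitem{Huybrechts} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{KKLL} Y.-H. Kiem, I.-K. Kim, H. Lee and K.-S. Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. 311 (2017).

\bibitem{KL} Y.-H. Kiem and K.-S. Lee, \emph{Fano visitors, Fano dimension and orbifold Fano hosts}, arXiv:1504.07810.

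\bibitem{Kuznetsov} A. Kuznetsov, \emph{Embedding derived categories of Enriques surfaces in derived categories of Fano varieties}, Izv. Math. 83 (2019).

\bibitem{LM} K.-S. Lee and H.-B. Moon, \emph{Derived categories of symmetric products and moduli spaces of vector bundles on a curve}, preprint, 2023.

\bibitem{Narasimhan} M. S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. 122 (2017).

\bibitem{Tonoli} F. Tonoli, \emph{Construction of Calabi--Yau 3-folds in $\PP^6$}, J. Algebraic Geom. 13 (2004).

\bibitem{Tufo} F. Tufo, \emph{On the Fano dimension of an Enriques surface}, arXiv:2602.03385.

\bibitem{Weyman} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
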